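\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mav}{\mathit{Mav}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sC}{\mathsf{c}}

\begin{document}

\title{Abelian Sandpile Model on Schreier Graphs of Kneading Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matter and Nagnibeda computed the critical exponent for the mass of sand avalanches on the Schreier graphs of the Basilica group and of some related groups, and found it inversely proportional to the degree of growth. Their method requires the inverse lengths of the cycles leading to infinity to be summable.

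This paper removes that requirement. We give the exact law of the mass on every one-ended cactus, and a criterion for avalanches to be finite. We then compute the tail exponent of the mass, with logarithmic error factors, for the one-ended Schreier graphs of kneading automata, which are the combinatorial models of post-critically finite polynomials. We need a commensurability condition, which holds automatically in degrees two and three and when all critical points are simple. The exponent depends on an entropy and on the local degrees at periodic critical points. It is not determined by the growth, and its values are dense in $[0,1/3]$. For every periodic quadratic kneading automaton of period $k\geq2$, avalanches are infinite with positive probability, and the finite ones have tail exponent $1/k$.
\end{abstract}

\noindent\emph{\textbf{keywords:}} Abelian sandpile model, avalanche, critical exponent, cactus, kneading automaton, Schreier graph, core entropy.

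\noindent\emph{\textbf{2020 Mathematics Subject Classification:}} Primary: 60K35; Secondary: 20E08, 37F20.

\section{Introduction}

The \emph{Abelian Sandpile Model} (ASM) goes back to Bak, Tang and Wiesenfeld \cite{BTW} and to Dhar \cite{Dhar}. Chips are placed on the vertices of a graph, and a vertex that holds at least as many chips as its degree is \textbf{fired}: it passes one chip along each of its edges. Adding a chip to a random recurrent configuration starts an \textbf{avalanche}, whose \textbf{mass} $\Mav$ is the number of distinct vertices fired. One expects a power law $\PP(\Mav\geq M)=M^{-\tau+o(1)}$, and we call $\tau$ the \textbf{tail exponent}.

The mean-field value $\tau=1/2$ is known on regular trees \cite{DM}, on Galton--Watson trees \cite{JRS}, and on $\mathbb Z^d$ for $d\geq5$ and other high-dimensional graphs \cite{Hut}. Exponents on $\mathbb Z^3$ are the subject of \cite{LLS}. Cattani, Chiarini and Cipriani \cite{CCC} determined the tail exponent on hierarchical lattices, which have unbounded degrees, for a source at a fixed distance from the sink. On recurrent graphs even finiteness of avalanches is delicate. Bou-Rabee \cite{BR} has recently proved it on $\mathbb Z^2$, with a logarithmic bound on the tail of the radius. On the Vicsek graph it fails with probability $1/4$, by a theorem of Heizmann, Kaiser and Sava-Huss \cite{HKS}.

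Our starting point is the work of Matter and Nagnibeda \cite{MN} on one-ended \textbf{cacti}. Let $L_1,L_2,\dots$ be the lengths of the cycles that lead from the root to infinity. Assuming $\sum_{L_j>2}1/L_j<\infty$, they estimate $\PP(\Mav=M)$ for the values $M$ that occur. They obtain $M^{-1+o(1)}$ on almost every Schreier graph of the Basilica group, $M^{-2/k+o(1)}$ for the groups $\mathcal K(0^{k-1})$, and $M^{-2/\alpha+o(1)}$ under further hypotheses involving the degree of growth $\alpha$. Summability is a strong restriction. It fails as soon as the way to infinity meets infinitely many cycles of a fixed length greater than two, and we shall see that it forces avalanches to be infinite with positive probability.

\medskip

In this paper we make no such assumption. We first find the law of the mass on an arbitrary one-ended cactus (Theorem \ref{Law}) and decide when avalanches are almost surely finite (Corollary \ref{Finite}). We then consider Nekrashevych's \textbf{kneading automata} over an alphabet of $d$ letters. Our main result (Theorem \ref{Main}) is that, on almost every orbital Schreier graph,
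\[
\PP(\Mav\geq M)=M^{-\tau}(\log M)^{O(1)},\qquad
\tau=\frac1{\log d}\,\max_{\kappa}\frac{h(\kappa)\,r(\kappa)}{h(\kappa)+2r(\kappa)} .
\]
Here $\kappa$ runs over a finite set read off from the automaton, $h(\kappa)$ is an entropy, and $r(\kappa)$ is the mean logarithm of the local degree along a periodic critical orbit. The graphs are assumed one-ended. The lower bound also uses a commensurability condition, which always holds for $d\leq3$.

When $\tau>0$, we obtain recurrent random weak limits of finite regular graphs on which avalanches are almost surely finite and have an explicit exponent. These exponents are dense in $[0,1/3]$, and graphs with the same degree of growth can have different ones (Theorem \ref{Examples}).

The quadratic automata have $\tau=0$, because their avalanches may be infinite. For them we prove $\PP(M\leq\Mav<\infty)=M^{-1/k}(\log M)^{O(1)}$ for \emph{every} kneading word of period $k$ (Theorem \ref{Quadratic}). For the word $0^{k-1}$, and thus for the Basilica group, we also replace the error $M^{o(1)}$ of \cite{MN} by a power of $\log M$. We do not treat the lower bound without commensurability, nor the finite avalanches when $\tau=0$ outside the quadratic family.

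The proofs follow the number of chips that arrive at successive cut vertices. This sequence is already used in \cite[\S2.4]{MN}, and it is studied as a Markov chain on the Vicsek graph in \cite{HKS}. We use the fact that it is a martingale which a given cycle can move only when an integer attached to that cycle does not divide its current value. Highly divisible integers therefore act as traps, and the formula for $\tau$ measures the time needed to escape from them. The matrix that defines $h$ is modelled on Thurston's algorithm for the core entropy of a polynomial \cite{Tio,Gao}.

Section \ref{SecCacti} deals with general cacti, and Section \ref{SecKneading} with the structure of the Schreier graphs. The main theorem is proved in Section \ref{SecMain}. Section \ref{SecQuad} is devoted to quadratic automata, and Section \ref{SecGrowth} to examples and growth.

\section{Abelian Sandpile Model on Cacti}\label{SecCacti}

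\subsection{Recurrent configurations}

By a cactus we mean a connected, locally finite multigraph all of whose blocks are cycles. Loops and double edges count as cycles of length $1$ and $2$. The \textbf{incidence tree} $T(\Gamma)$ of a cactus $\Gamma$ has the vertices and the cycles of $\Gamma$ as nodes, and joins each cycle to its vertices.

Let $\Gamma$ be one-ended and rooted at $p_0$. The \textbf{ray} is the unique infinite path $p_0,\cC_1,p_1,\cC_2,\dots$ of $T(\Gamma)$ starting at $p_0$. Let $D(x)$ consist of the vertex $x$ and of all vertices that it separates from infinity, and put $V_j=|D(p_j)|$. We number the vertices of each cycle $C$ by $\mathbb Z/|C|\mathbb Z$, giving the number $0$ to its \textbf{top}, the vertex closest to infinity. Write $L_j=|\cC_j|$, let $a_j\neq0$ be the number of $p_{j-1}$ in $\cC_j$, and call
\[
q_j=L_j/\gcd(a_j,L_j)\geq2
\]
the \textbf{order} of $\cC_j$.

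As in \cite{MN}, we exhaust $\Gamma$ by the graphs $H_n$ spanned by $D(p_n)$, with $p_n$ dissipative. We use three facts from \cite[\S\S2.1, 2.3, 2.4]{MN}. The last one is Dhar's burning algorithm.
\begin{itemize}
\item[(F1)] A uniform recurrent configuration on $H_n$ is obtained as follows. Choose independently on each cycle $C$ a uniform $u_C\in\mathbb Z/|C|\mathbb Z$. If $u_C\ne0$, the vertex $x$ of $C$ numbered $u_C$ gets $\deg(x)-2$ chips. Every other non-dissipative vertex $x$ gets $\deg(x)-1$ chips.
\item[(F2)] On a single cycle $C$ with dissipative top, adding a chip at $a$ changes $u$ into $u-a$. If $u=a$, nothing is fired. If $u\notin\{0,a\}$, the fired vertices form the component of $C\setminus\{0,u\}$ that contains $a$.
\item[(F3)] Suppose that $x$ is fired while the configuration on $D(x)\setminus\{x\}$ is recurrent. Then every vertex of $D(x)\setminus\{x\}$ can be fired once. This restores that configuration and returns to $x$ the chips that it sent there.
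\end{itemize}
Choosing $u_C$ on all cycles of $\Gamma$ defines a product measure $\PP$. We add a chip at $p_0$. The mass of the avalanche in $H_n$ increases to a limit $\Mav\in\mathbb N\cup\{\infty\}$, so $\PP(\Mav=M)$ is the limit of finite-volume probabilities studied in \cite{MN}.

\subsection{The law of the mass}

Put $t_0=1$, let $t_j$ be the number of chips absorbed by $p_j$ in the avalanche on $H_j$, and write $u_j=u_{\cC_j}$. For $u\notin\{0,a_j\}$, let $m_j(u)$ be the sum of $|D(x)|$ over the component of $\cC_j\setminus\{0,u\}$ containing $a_j$. The function $m_j$ takes each value at most twice.

\begin{thm}\label{Law}
On every one-ended rooted cactus the following hold.
\begin{enumerate}
\item The sequence $(t_j)$ is a Markov chain and a martingale. Given $t_{j-1}=s$, it stays at $s$ if $q_j\mid s$. Otherwise it moves to each of $s\pm1$ with probability $1/L_j$, and stays at $s$ with the remaining probability.
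\item $\{\Mav\geq V_j\}=\{t_{j+1}>0\}$ for $j\geq0$.
\item For $j\geq1$ and $V_{j-1}\leq M<V_j$,
\[
\PP(\Mav=M)=\frac1{L_jL_{j+1}}\sum_{u:\,m_j(u)=M}\Big(\PP(t_{j-1}=1)+\one_{\{u=2a_j\}}\PP(t_{j-1}=2)\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
To stabilize $H_j$, first stabilize $H_{j-1}$. This brings $t_{j-1}$ chips to $p_{j-1}$ and leaves a recurrent configuration on $H_{j-1}$. From then on, follow each firing of a vertex of $\cC_j$ by the firings of (F3). Then $\cC_j$ evolves as an isolated cycle, and $u_j$ becomes $u_j-t_{j-1}a_j$. Counting the chips on $\cC_j$ gives
\[
t_j=t_{j-1}+\one_{\{u_j=0\}}-\one_{\{u_j=t_{j-1}a_j\}} .
\]
Since $u_j$ is uniform and independent of $t_0,\dots,t_{j-1}$, the first statement follows.

If $t_{j+1}>0$, then $p_j$ is fired, and by (F3) so is all of $D(p_j)$. If $t_{j+1}=0$, then either $t_j=0$, or $t_j=1$ and $u_{j+1}=a_{j+1}$. In both cases $p_j$ remains stable, so $\Mav<V_j$. This is the second statement.

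Thus $V_{j-1}\leq\Mav<V_j$ means that $t_j=1$ and $u_{j+1}=a_{j+1}$. Now $t_j=1$ occurs in two ways: either $t_{j-1}=1$ and $u_j\notin\{0,a_j\}$, or $t_{j-1}=2$ and $u_j=2a_j\neq0$. In the latter case the second chip causes no firing. In both cases (F2) and (F3) give $\Mav=m_j(u_j)$.
\end{proof}

\subsection{Bounds on the tail}

For $s\geq1$ and $N\leq\infty$, define the \textbf{clock} of $s$ by
\[
A_N(s)=\sum_{j\leq N,\ q_j\nmid s}\frac1{L_j}.
\]

\begin{prop}\label{Bounds}
\begin{enumerate}
\item If $A_N(Q)\leq Q/2$, then $\PP(t_N>0)\geq1/(2Q)$.
\item Let $I_1,\dots,I_K$ be disjoint intervals of integers in $[1,N]$, and let $R\geq2$ be an integer. Suppose that, for each $0<s<R$, every $I_i$ contains an index $j$ with $q_j\nmid s$ and $L_j\leq W(s)$. Then
\[
\PP(t_N>0)\leq\frac1R+\frac1K\sum_{0<s<R}W(s).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The function $t\mapsto\min(t,s)$ is affine on each side of $s$. Theorem \ref{Law} therefore gives the discrete Tanaka formula
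\begin{equation}\label{Tanaka}
\mathbb E\min(t_N,s)=1-\sum_{j\leq N,\ q_j\nmid s}\frac{\PP(t_{j-1}=s)}{L_j}.
\end{equation}
Also $\PP(t_j\geq s)\leq1/s$, because $\mathbb Et_j=1$. Taking $s=Q$, we get $Q\,\PP(t_N>0)\geq1-A_N(Q)/Q$, which proves the first statement.

By \eqref{Tanaka}, the expected number of jumps from $s$ is at most $2$. Let $n_i=\min I_i-1$. Given $t_{n_i}=s\in(0,R)$, the chain jumps from $s$ during $I_i$ with probability at least $2/W(s)$. Hence $\sum_i\PP(t_{n_i}=s)\leq W(s)$. Since $0$ is absorbing,
\[
K\,\PP(t_N>0)\leq\sum_i\PP(t_{n_i}>0)\leq\frac KR+\sum_{0<s<R}W(s).\qedhere
\]
\end{proof}

\begin{cor}\label{Finite}
Avalanches are almost surely finite if and only if $A_\infty(s)=\infty$ for every $s\geq1$.
\end{cor}

\begin{proof}
The non-negative integer martingale $(t_j)$ is eventually constant. If $A_\infty(s)=\infty$, it almost surely does not remain at $s$ forever. This proves sufficiency. If $A_\infty(s)<\infty$, then $A_\infty(Q)\leq A_\infty(s)\leq Q/2$ for a large multiple $Q$ of $s$, and so $\PP(\Mav=\infty)\geq1/(2Q)$.
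\end{proof}

The summability hypothesis of \cite{MN} implies $A_\infty(2)<\infty$. It therefore always leads to infinite avalanches with positive probability.

\section{Kneading Automata and their Schreier Graphs}\label{SecKneading}

\subsection{Substitution rules}

Let $X$ be an alphabet with $d\geq2$ letters. Let $S$ be the finite set of non-identity states of an invertible automaton, so that $s(xw)=s(x)s|_x(w)$ with $s|_x\in S\cup\{id\}$. The \textbf{Schreier graph} $\Gamma$ of an action of $S$ has an edge from $y$ to $s(y)$ for each point $y$ and each $s\in S$. Its \textbf{cycles with label $s$} are the orbits of $s$, and $T(\Gamma)$ is the incidence graph of vertices and cycles. We write $G_n$ for the Schreier graph on $X^n$, and $\Gamma_\xi$ for the one on the orbit of $\xi\in X^\omega$, rooted at $\xi$. The shift of $X^\omega$ is denoted by $\theta$.

\begin{defi}[{\cite[Ch.~6]{Nek}}]
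The automaton is a \textbf{kneading automaton} if:
\begin{itemize}
\item[(K1)] every $s\in S$ equals $s'|_x$ for exactly one pair $(s',x)\in S\times X$;
\item[(K2)] every cycle of $G_1$, with label $s'$ say, contains at most one letter $x$ with $s'|_x\neq id$;
\item[(K3)] $T(G_1)$ is a tree.
\end{itemize}
\end{defi}

For $(s',x)$ as in (K1), put $\varphi(s)=s'$. Let $c(s)$ be the cycle of $G_1$ with label $s'$ through $x$, and let $\nu(s)$ be its length. The cycles $c(s)$ are distinct by (K2). Such automata describe the iterated monodromy groups of post-critically finite polynomials, if necessary after passing to an iterate \cite[Ch.~6]{Nek}. In that setting $S$, $\varphi$ and $\nu$ correspond to the post-critical set, the polynomial and the local degree. We shall use only (K1)--(K3).

Given a Schreier graph $\Gamma$ on a set $Y$, let $\Phi\Gamma$ be the Schreier graph of the action $s(x,y)=(s(x),s|_x(y))$ on $X\times Y$. Then $G_n=\Phi^nG_0$ and $\Gamma_\xi=\Phi\Gamma_{\theta\xi}$. Recursive descriptions of this kind are standard; see \cite{Nek,Bon}. By (K2), the cycles of $\Phi\Gamma$ are of two kinds:
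\begin{itemize}
\item the cycles $z\times\{y\}$, where $z$ is a cycle of $G_1$ different from all $c(s)$;
\item the cycles $\Phi C=c(s)\times C$, where $C$ is a cycle of $\Gamma$ with label $s$.
\end{itemize}
The cycle $\Phi C$ has label $\varphi(s)$ and length $\nu(s)|C|$. Number the letters of $c(s)$ cyclically by $0,\dots,\nu(s)-1$, ending with the letter whose restriction is $s$. Then positions along $\Phi C$ are given by
\begin{equation}\label{pos}
\mathrm{pos}(x,y)=\nu(s)\,\mathrm{pos}(y)+\mathrm{pos}(x).
\end{equation}

The \textbf{marked cycles} $Z_n(s)$ of $G_n$ are the images under $\Phi^n$ of the loops of $G_0$. In particular $Z_1(s)=c(s)$. The graph $T(\Phi^n\Gamma)$ is obtained from $T(\Gamma)$ as follows: replace each vertex $y$ by a copy of $T(G_n)$ on the \textbf{tile} $X^n\times\{y\}$, and identify $Z_n(s)$ with the cycle of label $s$ through $y$. In particular, every $T(G_n)$ is a tree.

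A \textbf{passage} is a path $C,y,C'$ in an incidence tree. Its \textbf{type} is the unordered pair of the two distinct labels of $C$ and $C'$. For $\pi=\{s,s'\}$, the \textbf{arc} $P_n(\pi)$ is the path from $Z_n(s)$ to $Z_n(s')$ in $T(G_n)$. The operation $\Phi^n$ acts on paths between cycles by replacing each passage of type $\pi$ by a copy of $P_n(\pi)$. Let
\[
B(\pi,\pi')=\text{the number of passages of type $\pi'$ in $P_1(\pi)$}.
\]
Then $B^n$ counts the passages of the arcs $P_n$.

\subsection{Crossings and their orders}

A \textbf{crossing} is a cycle in the interior of a path. Its \textbf{type} is $\kappa=(s^-,s,s^+)$, where $s$ is its label and $s^\mp$ are the labels of the preceding and of the following cycle. Its \textbf{shift} $a$ is the position of its exit vertex minus that of its entry vertex. If its length is $L$, its order is $q=L/\gcd(a,L)$.

For $s'\neq s$, the path from $c(s)$ to $c(s')$ in $T(G_1)$ leaves $c(s)$ through a letter, whose number we call $e(s,s')$, and enters a cycle, whose label we call $\psi(s,s')$. By \eqref{pos}, $\Phi$ transforms the data of a crossing according to
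\begin{equation}\label{cross}
\kappa\mapsto F\kappa=\big(\psi(s,s^-),\varphi(s),\psi(s,s^+)\big),\qquad L\mapsto\nu(s)L,\qquad a\mapsto\nu(s)a+\varepsilon(\kappa),
\end{equation}
where $\varepsilon(\kappa)=e(s,s^+)-e(s,s^-)$. Note that $|\varepsilon(\kappa)|<\nu(s)$.

\begin{defi}
The type $\kappa$ is \textbf{twisted} if $\varepsilon(F^m\kappa)\ne0$ for infinitely many $m$. In that case, let $\ell$ be the period of the periodic orbit of $\varphi$ into which $s$ falls. Let $\Lambda=\Lambda(\kappa)\geq2$ be the product of $\nu$ over that orbit, and put $r=r(\kappa)=(\log\Lambda)/\ell$.
\end{defi}

These notions do not depend on the orientation of the path, and we identify a type with its reverse.

Every crossing of $P_n(\pi)$ is \textbf{born} at some generation $i\in[1,n]$. That is, it is the image under $\Phi^{n-i}$ of a crossing of a copy of some $P_1(\pi')$ which replaces a passage of $P_{i-1}(\pi)$. We call $n-i$ its \textbf{age}, and call the type of that crossing of $P_1(\pi')$ its \textbf{birth type}.

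\begin{lem}\label{Orders}
There are an integer $Q_0$ and a constant $C$, depending only on the automaton, with the following property. Consider a crossing of an arc, with age $m$, birth type $\kappa$, length $L$ and order $q$.
\begin{enumerate}
\item If $\kappa$ is not twisted, then $q\mid Q_0$.
\item If $\kappa$ is twisted, then $C^{-1}e^{rm}\leq L\leq Ce^{rm}$, and
\[
L\mid Q_0\Lambda^{\lfloor m/\ell\rfloor},\qquad\Lambda^{\lfloor m/\ell\rfloor}\mid Q_0\,q.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We first bound the length at birth. A cycle first appears in some $G_i$, either as a loop of $G_0$ or as a cycle $z\times\{y\}$, and it then has length at most $d$. Its images may reach the arc only later.

Suppose that a cycle with label $s''$ is not on the arc, but that one of its images is. Then the cycle contains the vertex of a passage of the arc. This passage is unique because $T(G_i)$ is a tree; let $\{s,s'\}$ be its type. The triple $(s,s',s'')$ determines the next step. Either $c(s'')$ lies on $P_1(\{s,s'\})$, and the crossing is born; or $c(s'')$ contains exactly one letter of that arc, which gives the next triple. If a triple were repeated, the crossing would never be born. So the wait lasts at most $|S|^3$ generations, and the length at birth is at most $d^{|S|^3+1}$.

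There are thus finitely many possible data $(\kappa,L_0,a_0)$ at birth, and we may fix one of them. Let $L_m\in\mathbb N$ and $a_m\in\mathbb Z$ be given by \eqref{cross}. If $\kappa$ is not twisted, then $a_m/L_m$ is eventually constant, and so is the order.

Let $\kappa$ be twisted. The ratio $L_m/\Lambda^{\lfloor m/\ell\rfloor}$ takes finitely many rational values, so it suffices to show that $\gcd(a_m,L_m)$ is bounded. Let $g$ be the eventual period of $F^m\kappa$. It is a multiple of $\ell$, and we put $\Lambda'=\Lambda^{g/\ell}$. For large $m$ we have $a_{m+g}=\Lambda'a_m+E$, where $E$ depends only on $m$ modulo $g$. The integer $E$ is the difference of two mixed-radix numbers, with digits $e(s,s^+)$ and $e(s,s^-)$ respectively. Since $\kappa$ is twisted, these digit strings differ, so $E\neq0$. Now
\[
a_{m+ig}=\Lambda'^{\,i}a_m+E\,(1+\Lambda'+\dots+\Lambda'^{\,i-1}).
\]
For a prime dividing $\Lambda$, the valuation of this number equals that of $E$ once $i$ is large. For the other primes, the valuation of $L_m$ is eventually constant. Hence $\gcd(a_m,L_m)$ is bounded.
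\end{proof}

Let $\mathcal T$ be the set of twisted types of crossings of the arcs $P_1(\pi)$. For $\kappa\in\mathcal T$, consider the irreducible components of $B$ from which one can reach, in zero or more steps, some $\pi$ such that $P_1(\pi)$ has a crossing of type $\kappa$. Let $e^{h(\kappa)}$ be the maximum of $1$ and of their spectral radii. For $n\geq2$, an arc $P_n(\pi)$ then has at most
\begin{equation}\label{count}
n^Ce^{h(\kappa)(n-m)}
\end{equation}
crossings of birth type $\kappa$ and age $m$.

\subsection{One-ended orbital Schreier graphs}

From now on, ``almost every'' refers to the uniform measure on $X^\omega$. The law of $(\Gamma_\xi,\xi)$ under this measure is the random weak limit of the graphs $G_n$ \cite[\S4]{MN}. We call the automaton \textbf{one-ended} if almost every $\Gamma_\xi$ is one-ended. Ends of such graphs are studied in general in \cite{BDN}; we need the following criterion.

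\begin{lem}\label{OneEnd}
A kneading automaton is one-ended if and only if some word $w_0$, of length $m_0$ say, lies neither on a marked cycle nor on an arc of $G_{m_0}$. In that case almost every $\Gamma_\xi$ is a cactus.
\end{lem}

\begin{proof}
By (K1), at most $|S|$ words of each length carry a non-trivial restriction of a state. So only finitely many sequences have infinitely many letters changed by a state. For $\xi$ outside their orbits, the tiles $X^n\times\{\theta^n\xi\}$ exhaust $\Gamma_\xi$, and $T(\Gamma_\xi)$ is a tree.

Suppose that $w_0$ exists, and call $n$ \textbf{good} if $\eta=\theta^n\xi$ begins with $w_0$. Almost surely there are infinitely many good $n$. The copy of $T(G_{m_0})$ that contains $\eta$ is attached to the rest of $T(\Gamma_\eta)$ only along its marked cycles. None of these contains $\eta$, and they are all reached from $\eta$ through one and the same cycle $C$. It follows that all cycles meeting the $n$-th tile of $\xi$ are finite, and that every infinite path from $\xi$ in $T(\Gamma_\xi)$ goes through $\Phi^nC$. As $C$ is unmarked, the cycles $\Phi^nC$ are distinct for good $n$ at least $m_0$ apart. So $T(\Gamma_\xi)$ is locally finite and has one end.

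Suppose that $w_0$ does not exist, and that $\Gamma_\xi$ is one-ended and exhausted by its tiles. Its cycles are finite. For each $n$, one of the finitely many cycles meeting $D(\xi)$ is marked in the $n$-th tile. So there is $R$ such that, for every $n$, the prefix of $\xi$ of length $n$ is within distance $R$ of a marked cycle of $G_n$ of length at most $R$. For fixed $R$, the number of such words is bounded in $n$. Hence these $\xi$ form a null set.
\end{proof}

Fix a one-ended automaton and a word $w_0$. We apply the notation of Section \ref{SecCacti} to $\Gamma_\xi$, and write $\cC_1(\eta)$ for the first cycle of the ray of $\eta$. If $\eta$ begins with $w_0$, then $|D(\eta)|\leq d^{m_0}$, and $\cC_1(\eta)$ has a label $s_*$ that does not depend on $\eta$.

The ray of $\xi$ runs inside its $n$-th tile up to $\Phi^n\cC_1(\theta^n\xi)$, and then follows the image under $\Phi^n$ of the ray of $\theta^n\xi$. Define $N(n)$ by
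\[
\cC_{N(n)+1}=\Phi^n\cC_1(\theta^n\xi).
\]
The cycles $\cC_j$ with $N(n)<j\leq N(n+1)$ form the $n$-th \textbf{piece} of the ray.

Let $\gamma(\eta)$ be the path from $\cC_1(\eta)$ to $\Phi\cC_1(\theta\eta)$. It has fewer than $d$ passages. The $n$-th piece lies on $\Phi^n\gamma(\theta^n\xi)$, which consists of fewer than $d$ copies of arcs $P_n$. A cycle of the piece is \textbf{exceptional} if it is marked in one of these copies. Each piece has at most $d|S|$ exceptional cycles. Its other cycles are crossings of arcs of $G_n$, and they have the same length and order in $\Gamma_\xi$ as in $G_n$.

Below, $C$ denotes a constant that may depend on the automaton and on $\xi$, and may change from line to line.

\begin{lem}\label{Ray}
For almost every $\xi$, the following hold for all large $n$.
\begin{enumerate}
\item Fix a word $w$ and an arithmetic progression. Each of the intervals $[n-C\log n,n]$ and $[n,n+C\log n]$ contains a term $n'$ of the progression such that $\theta^{n'}\xi$ begins with $w$.
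\item $N(n+\lceil C\log n\rceil)>N(n)$, and $n^{-C}d^n\leq V_{N(n)}\leq n^Cd^n$.
\item If $B^g(\pi,\pi)\geq4$, then the ray contains, between $\cC_1$ and $\cC_{N(n)+1}$, a copy of $P_{n'}(\pi)$ for some multiple $n'\geq n-C\log n$ of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from the Borel--Cantelli lemma, applied to disjoint blocks of letters.

If $n$ is good, then $\cC_1(\theta^n\xi)$ is unmarked in its copy of $G_{m_0}$, so $N(n+m_0)>N(n)$. For every $n$, the vertex $p_{N(n)+1}$ separates the whole $n$-th tile from infinity, so $V_{N(n)+1}\geq d^n$. The vertex $p_{N(n)}$ lies in that tile, so $D(p_{N(n)})\subset X^n\times D(\theta^n\xi)$. Thus $V_{N(n)}\leq d^{n+m_0}$ for good $n$. The second statement now follows from the first and from the monotonicity of $V_j$.

For the third, let $w_1,w_2$ be the first and the last vertex of $P_g(\pi)$. The two paths from $w_1$ and from $w_2$ to $Z_g(s_*)$ together contain every passage of $P_g(\pi)$, except possibly those at $w_1$, at $w_2$ and at the branch point. So one of them, say that from $w_1$, contains a passage of type $\pi$. This path is the beginning of the ray of every sequence that starts with $w_1w_0$. If $\theta^{n'}\xi$ is such a sequence and $n'+g\leq n$, then $\Phi^{n'}$ turns the passage into the required copy. It remains to apply the first statement.
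\end{proof}

Let $M$ be large and put $n_\pm=\lfloor\log_dM\pm C\log\log M\rfloor$, with $C$ large enough. Theorem \ref{Law} and Lemma \ref{Ray} give
\begin{equation}\label{sandwich}
\{t_{N(n_+)}>0\}\subset\{\Mav\geq M\}\subset\{t_{N(n_-)}>0\}.
\end{equation}

\section{Avalanches on Schreier Graphs of Kneading Automata}\label{SecMain}

\subsection{The tail exponent}

We write $f(M)\approx g(M)$ if $(\log M)^{-C}\leq f(M)/g(M)\leq(\log M)^C$ for some $C$ and all large $M$. Put
\[
\sigma=\max_{\kappa\in\mathcal T}\frac{h(\kappa)r(\kappa)}{h(\kappa)+2r(\kappa)},\qquad\tau=\frac\sigma{\log d},
\]
with $\sigma=0$ if $\mathcal T$ is empty.

The automaton is \textbf{commensurable} if all $\Lambda(\kappa)$, $\kappa\in\mathcal T$, are powers of one integer $b\geq2$. This holds if $\nu\leq2$, or if at most one periodic orbit of $\varphi$ contains a state with $\nu>1$. It also holds whenever $d\leq3$, since (K3) gives $\sum_z(|z|-1)=d-1$, the sum being over the cycles of $G_1$.

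\begin{thm}\label{Main}
For a one-ended commensurable kneading automaton and almost every $\xi$, the mass of avalanches on $(\Gamma_\xi,\xi)$ satisfies
\[
\PP(\Mav\geq M)\approx M^{-\tau}.
\]
The upper bound holds without commensurability. In particular, avalanches are almost surely finite if $\tau>0$. One always has $\tau<1/3$.
\end{thm}

\subsection{Proof of the theorem}

By \eqref{sandwich}, we have to show that
\[
n^{-C}e^{-\sigma n}\leq\PP(t_{N(n)}>0)\leq n^Ce^{-\sigma n}
\]
for large $n$. We use the fact that, for every $\kappa\in\mathcal T$,
\begin{equation}\label{balance}
h\,(1-\sigma/r)\leq2\sigma,
\end{equation}
with equality when $\kappa$ attains the maximum.

\medskip\noindent\emph{Lower bound.} Let $Q=Q_0b^y$, where $b^y$ is the least power of $b$ exceeding $n^{C_1}e^{\sigma n}$ and $C_1$ is chosen below. We estimate the clock $A_{N(n)}(Q)$.

The exceptional cycles contribute at most $d|S|n$. By Lemma \ref{Orders}, crossings whose birth type is not twisted contribute nothing. Consider crossings of twisted birth type $\kappa$ and age $m$. If $rm\leq\sigma n$, then $\Lambda^{\lfloor m/\ell\rfloor}$ is a power of $b$ not exceeding $b^y$. So their lengths divide $Q$, and they contribute nothing either. If $rm>\sigma n$, then by \eqref{count}, Lemma \ref{Orders} and \eqref{balance}, those lying in a given piece contribute at most
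\[
n^Ce^{h(n-m)-rm}\leq n^Ce^{(h(1-\sigma/r)-\sigma)n}\leq n^Ce^{\sigma n}.
\]
Summing over types, ages and pieces gives $A_{N(n)}(Q)\leq n^{C_2}e^{\sigma n}$, where $C_2$ does not depend on $C_1$. With $C_1=C_2+1$ this is at most $Q/2$. Proposition \ref{Bounds} then gives $\PP(t_{N(n)}>0)\geq1/(2Q)\geq n^{-C}e^{-\sigma n}$.

\medskip\noindent\emph{Upper bound.} We may assume $\sigma>0$. Let $\kappa$ attain the maximum, so that $h>0$ and $\sigma<r$. By the definition of $h$, there are a type $\pi$ in an irreducible component of spectral radius $e^h$, a type $\pi'$ and an integer $m_1\geq0$ such that $B^{m_1}(\pi,\pi')\geq1$ and $P_1(\pi')$ has a crossing of type $\kappa$. By the Perron--Frobenius theorem, there are $g\geq1$ and $c>0$ with
\[
B^{ig}(\pi,\pi)\geq\max(4,ce^{hig})\qquad\text{for all }i\geq1.
\]

Let $c_0$ exceed every exponent in the prime factorization of $Q_0$, and let $m$ be the least multiple of $g$ with
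\[
m\geq\sigma n/r+\ell c_0+g+m_1+1.
\]
Lemma \ref{Ray} provides a copy of $P_{n'}(\pi)=\Phi^mP_{n'-m}(\pi)$ in the ray. It contains at least $ce^{h(n'-m)}$ copies of $P_m(\pi)$ with disjoint interiors. Discard those whose interior contains a marked cycle of $G_{n'}$; there are at most $|S|$ of them. The interiors of the others give disjoint intervals $I_1,\dots,I_K\subset[1,N(n)]$. By the equality in \eqref{balance},
\[
K\geq n^{-C}e^{2\sigma n}.
\]
Each of these intervals contains a crossing of birth type $\kappa$ and age $m-m_1-1-ig$, for every $i\geq0$ for which this number is non-negative.

Put $R=\lceil e^{\sigma n}\rceil$. For $0<s<R$, let $\Lambda^{y(s)}$ be the largest power of $\Lambda$ dividing $s$. Then $\ell y(s)\leq\sigma n/r$. So each interval contains a crossing of birth type $\kappa$ whose age lies in
\[
\big[\ell(y(s)+c_0),\ \ell(y(s)+c_0)+g\big).
\]
By Lemma \ref{Orders}, its length is at most $W(s):=C\Lambda^{y(s)}$, and its order $q$ satisfies $\Lambda^{y(s)+c_0}\mid Q_0q$. The choice of $c_0$ gives $\Lambda^{y(s)+1}\mid q$, so $q\nmid s$.

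At most $R/\Lambda^y$ integers $0<s<R$ have $y(s)=y$. Hence $\sum_{s<R}W(s)\leq CRn$, and Proposition \ref{Bounds} gives
\[
\PP(t_{N(n)}>0)\leq\frac1R+\frac{CRn}K\leq n^Ce^{-\sigma n}.
\]
Commensurability was not used here.

\medskip
Finally, $h\leq\log d$, because an arc of $G_n$ has at most $d^n$ passages. Also $r<\log d$, since otherwise a marked cycle would contain all vertices of $G_n$ for every $n$, contrary to Lemma \ref{OneEnd}. Therefore $\tau<1/3$.\qed

\section{Quadratic Kneading Automata}\label{SecQuad}

\subsection{The groups $\mathcal K(v)$}

Let $k\geq2$ and $v=x_1\dots x_{k-1}\in\{0,1\}^{k-1}$. The group $\mathcal K(v)$ is generated by
\[
s_1=(0\ 1)(s_k,id),\qquad
s_{i+1}=\begin{cases}(s_i,id)&\text{if }x_i=0,\\(id,s_i)&\text{if }x_i=1.\end{cases}
\]
The iterated monodromy group of every quadratic polynomial whose critical point has period $k$ is of this form \cite{BN}. The Basilica group is $\mathcal K(0)$.

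\begin{thm}\label{Quadratic}
For every $v\in\{0,1\}^{k-1}$ and almost every $\xi$, the graph $\Gamma_\xi$ is one-ended, and
\[
\PP(\Mav=\infty)>0,\qquad\PP(M\leq\Mav<\infty)\approx M^{-1/k}.
\]
If $v=0^{k-1}$, then moreover $\PP(\Mav=M)\approx M^{-2/k}$ as $M$ runs over the values of positive probability.
\end{thm}

In $G_1$, the cycle $c(s_k)$ joins the two letters and has label $s_1$. For $i<k$, the cycle $c(s_i)$ is a loop at $x_i$ with label $s_{i+1}$. So $P_1(\{s_i,s_j\})$ has two passages if $i,j<k$ and $x_i\neq x_j$, and one passage otherwise. The marked cycles of $G_n$ have length at least $2^{n/k-1}$, and all its cycles have length at most $2^{n/k+1}$.

A passage whose type contains $s_i$, with $i<k$, produces one whose type contains $s_{i+1}$. A passage whose type contains $s_k$ produces a single passage. Hence every $P_k(\pi)$ has at most $2^k-1$ passages. The arcs and the marked cycles of $G_n$ therefore cover $o(2^n)$ vertices, and the automaton is one-ended by Lemma \ref{OneEnd}.

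The proof of the next lemma adapts the classical argument showing that the critical value is an extremity of a quadratic Hubbard tree.

\begin{lem}\label{OrderTwo}
A crossing of an arc that has age $m$ has length $2|Z_m(s_1)|$ and order $2$.
\end{lem}

\begin{proof}
Let $f_n(i)$ be the number of distinct vertices through which the arcs starting at $Z_n(s_i)$ leave it. It is non-decreasing in $n$ and at most $k-1$; let $f(i)$ be its limit. We use the decomposition $G_{n+1}=\Phi^nG_1$ into two tiles. For $i<k$, the cycle $Z_{n+1}(s_i)$ is the copy of $Z_n(s_{i+1})$ in the tile of $x_i$. Every arc starting there begins with an arc of that tile. So $f_{n+1}(i)\leq f_n(i+1)$, and $f(1)\leq\dots\leq f(k)$.

The subtree spanned by the marked cycles has a marked leaf, so $\min_if(i)=1$. Thus $f_n(1)=1$ for all $n$. In other words, all arcs starting at $Z_n(s_1)$ leave it through one vertex $w$. In particular, $Z_n(s_1)$ is not a crossing of any arc.

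Now $P_{n+1}(\pi)=\Phi^nP_1(\pi)$ consists of one or two copies of arcs of $G_n$. The only cycle of a tile that is enlarged in $G_{n+1}$ is $Z_n(s_1)$, so the crossings of these copies are unchanged. If there are two copies, they meet in one further crossing, of age $n$ and length $2|Z_n(s_1)|$. Its entry and exit are $(w,0)$ and $(w,1)$, which are antipodal by \eqref{pos}. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{Quadratic}}

We begin with three properties of the ray, valid for almost every $\xi$ and large $n$.

\medskip\noindent\emph{(a) Lengths.} The exceptional cycles of the $n$-th piece have length at least $2^{n/k-1}$, and its other cycles have order $2$. If $n'>n$ is good, every cycle of the piece is an unmarked cycle of a copy of $G_{n'+m_0}$. By Lemma \ref{Ray}, all these cycles have length at most $n^C2^{n/k}$.

\medskip\noindent\emph{(b) Some piece with index in $[n,n+C\log n]$ contains a cycle of order greater than $2$.} For $m$ large, the image under $\Phi^m$ of a cycle through $w_0$ is an unmarked cycle $Z$ of $G_{m+m_0}$, of length $L\geq8$. In a tile $X^{m+m_0}\times\{\eta\}$ with $\eta$ beginning with $w_0$, the top of $Z$ is its vertex closest to $Z_{m+m_0}(s_*)$. So this top does not depend on $\eta$. Let $w$ be a vertex of $Z$ two steps away from it.

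If $\theta^{n'}\xi$ begins with $ww_0$, then $\cC_{N(n')+1}=\Phi^{n'}Z$. By \eqref{pos}, the distance between its entry and its exit, divided by its length, lies in $(1/L,3/L)\subset(0,1/2)$. So its order exceeds $2$, and (b) follows from Lemma \ref{Ray}.

\medskip\noindent\emph{(c) One of the following two cases occurs.}
\begin{itemize}
\item[(A)] Each of the intervals $[n-C\log n,n)$ and $[n,n+C\log n]$ contains the index of a piece with a cycle of length $2$.
\item[(B)] The $n$-th piece has at most $C$ cycles, all of length at least $2^{n/k}/C$.
\end{itemize}
Indeed, the types of the passages of $\gamma(\eta)$ are determined by any prefix of $\eta$ of the form $xw'w_0$. Suppose that, for some such prefix, one of these types $\pi$ has arcs $P_n(\pi)$ with unboundedly many passages. The set of $n$ for which $P_n(\pi)$ has a crossing of age $0$ is then infinite. It is also eventually periodic, since the set of types present in $P_n(\pi)$ determines the set of types present in $P_{n+1}(\pi)$. A crossing of age $0$ has length $2$, and so is unmarked for large $n$. Lemma \ref{Ray} now gives (A).

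Otherwise, all births in the arcs that make up the pieces take place in the first $C$ generations. Then (a) and Lemma \ref{OrderTwo} give (B). The word $0^{k-1}$ falls under (B), since its arcs have no crossings.

\medskip
By (a), $A_\infty(2)<\infty$. A cycle whose order does not divide $2$ has length at least $3$. Therefore
\begin{equation}\label{stay}
\PP(t_j=2\text{ for all }j\geq1)=\frac1{L_1}\prod_{j\geq2,\ q_j>2}\Big(1-\frac2{L_j}\Big)>0 ,
\end{equation}
and in particular $\PP(\Mav=\infty)>0$. By \eqref{sandwich}, the tail estimate will follow once we show that
\[
\rho_n:=\PP(t_{N(n)}>0,\ \Mav<\infty)
\]
lies between $n^{-C}2^{-n/k}$ and $n^C2^{-n/k}$. On this event the chain has to jump after time $N(n)$.

\medskip\noindent\emph{Case (A).} Choose $j_0\leq N(n)$ with $L_{j_0}=2$, in a piece of index at least $n-C\log n$. By Theorem \ref{Law}, $t_{j_0}$ is even. So the first jump after time $j_0$ can only occur at an exceptional cycle. Summing $2/L_j$ over the exceptional cycles with $j>j_0$ gives $\rho_n\leq n^C2^{-n/k}$.

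Conversely, take $j>N(n)$ as in (b). By \eqref{stay} and (a), we have $t_j=1$ with probability at least $n^{-C}2^{-n/k}$. Given this event, the value of the chain just after the next cycle of length $2$ is an even non-negative integer of mean $1$. It therefore vanishes with probability at least $1/2$. This gives the lower bound.

\medskip\noindent\emph{Case (B).} Here $\rho_n\leq\sum_{j>N(n)}2/L_j\leq C2^{-n/k}$. By (b), we can fix $j_1>1$ such that $q_{j_1}>2$ and $L_j>2$ for all $j\geq j_1$. By \eqref{stay}, $\PP(t_{j_1}=1)>0$. Since $\sum1/L_j<\infty$, it follows that $\PP(t_j=1)\geq c>0$ for all $j\geq j_1$. Hence $\rho_n\geq c/L_{N(n)+1}\geq n^{-C}2^{-n/k}$.

Finally, still in case (B), let $M$ be large with $\PP(\Mav=M)>0$, and let $V_{j-1}\leq M<V_j$. Theorem \ref{Law} gives
\[
\frac c{L_jL_{j+1}}\leq\PP(\Mav=M)\leq\frac2{L_jL_{j+1}} .
\]
By Lemma \ref{Ray}, $\cC_j$ and $\cC_{j+1}$ lie in pieces of index $\log_2M+O(\log\log M)$. So $L_j\approx L_{j+1}\approx M^{1/k}$, which proves the last assertion.\qed

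\section{Growth of Orbital Schreier Graphs and the Tail Exponent}\label{SecGrowth}

\subsection{A family with almost surely finite avalanches}

Let $D\geq2$, let $E\geq2$ be even, and let $d\geq D+E-1$. The alphabet consists of $0,1,\dots,E$, of $D-2$ letters $x_i$, and of $d-D-E+1$ letters $y_i$. The automaton $\mathcal A(D,E,d)$ has three states, which permute the letters by
\begin{align*}
\sa&=(0\ 1\ x_1\ x_2\dots),\\
\sB&=(1\ 2\ y_1\ y_2\dots)(3\ 4)\cdots(E-1\ \ E),\\
\sC&=(2\ 3)(4\ 5)\cdots(E-2\ \ E-1).
\end{align*}
Its only non-trivial restrictions are $\sa|_1=\sa$, $\sC|_0=\sB$ and $\sC|_E=\sC$. Conditions (K1)--(K3) are immediate. The smallest member of the family is
\[
\sa=(0\ 1)(id,\sa,id),\qquad\sB=(1\ 2),\qquad\sC=(\sB,id,\sC).
\]
The \textbf{degree of growth} of $\Gamma_\xi$ is $\alpha=\lim_{R\to\infty}\log|B(\xi,R)|/\log R$, where $B(\xi,R)$ is the ball of radius $R$.

\begin{thm}\label{Examples}
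For the automaton $\mathcal A(D,E,d)$ and almost every $\xi$, the graph $\Gamma_\xi$ is $6$-regular, one-ended and recurrent. Its avalanches are almost surely finite, and
\[
\PP(\Mav\geq M)\approx M^{-\tau},\qquad\tau=\frac{\log D\,\log E}{(\log E+2\log D)\log d}.
\]
If $D\leq E$, its degree of growth is $\alpha=\log d/\log E$.
\end{thm}

\begin{cor}
The tail exponents of one-ended commensurable kneading automata form a dense subset of $[0,1/3]$. They are not determined by the degree of growth.
\end{cor}

\begin{proof}[Proof of the corollary]
Take $D=E$ and $d=\lfloor E^u\rfloor$ with $u>1$. Then $\tau\to1/(3u)$ as $E\to\infty$. For $E=4$ and $d=7$, the values $D=2,3,4$ give the same $\alpha$ and three different $\tau$.
\end{proof}

\begin{proof}[Proof of the theorem]
The cycle $c(\sa)$ has label $\sa$ and length $D$. The cycles $c(\sB)$ and $c(\sC)$ are the loops with label $\sC$ at $0$ and at $E$. In the order $\{\sa,\sB\},\{\sa,\sC\},\{\sB,\sC\}$ of the types,
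\[
B=\begin{pmatrix}0&1&0\\1&0&E-1\\1&1&E-1\end{pmatrix}.
\]
This matrix is irreducible and has the positive eigenvector $(1,E,E+1)$, with eigenvalue $E$. So the arcs of $G_n$ have $O(E^n)$ passages, and its marked cycles have length at most $D^n$. As $D,E<d$, Lemma \ref{OneEnd} shows that the automaton is one-ended. Recurrence follows from the Nash-Williams criterion, since the degrees are bounded and infinitely many cut vertices separate the root from infinity.

The arc $P_1(\{\sB,\sC\})$ crosses $c(\sa)$ with type $\kappa=(\sC,\sa,\sB)$. From $c(\sa)$, one leaves towards $c(\sB)$ through the letter $0$, into a cycle with label $\sC$. One leaves towards $c(\sC)$ through the letter $1$, into a cycle with label $\sB$. Hence $\varepsilon(\kappa)\neq0$, and $F\kappa$ is the reverse of $\kappa$. So $\kappa$ is twisted, with $r=\log D$ and $h=\log E$. All other crossings of the arcs $P_1$ have label $\sB$ or $\sC$. They are not twisted, because $\varphi(\sB)=\varphi(\sC)=\sC$ and $\nu(\sC)=1$. Theorem \ref{Main} now gives the value of $\tau$.

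Let $D\leq E$. An arc $P_m$ has $O(E^{m-i})$ crossings of age $i$, each of length $O(D^i)$. So the total length of its cycles is $O((m+1)E^m)$. By the decomposition into pieces, the path from any vertex of the $n$-th tile to $\cC_{N(n)+1}$ consists of at most $dn$ arcs $P_m$ with $m<n$. It has $O(n)$ exceptional cycles, each of which meets the tile in a segment of length $O(D^n)$. The tile, which has $d^n$ vertices, therefore has diameter $O(n^2E^n)$ in $\Gamma_\xi$.

In the other direction, Lemma \ref{Ray} gives $N(n)\geq n^{-C}E^n$. The ball of radius $N(n)-1$ around $\xi$ lies in $D(p_{N(n)})$, which has at most $n^Cd^n$ vertices. The two estimates give $\alpha=\log d/\log E$.
\end{proof}

\end{document}
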